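# Equitable 2-partitions of Hamming graphs: the complete classification for the second eigenvalue, and sharp bounds in every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mogilnykh and Valyuzhenich classified the equitable 2-partitions of $H(n,q)$ with the second eigenvalue, leaving the case of three essential coordinates. We settle that case by an explicit bijection with labelled closed walks in a plane lattice. We deduce it from a classification of all Boolean functions of degree 2 on an arbitrary product of finite sets. We then prove that, for $q\ge9$ and every $d$, a Boolean function of degree $d$ on $H(n,q)$ has at most $(q^d-1)/(q-1)$ essential coordinates, and we determine the functions attaining this bound. For equitable 2-partitions with the $d$-th eigenvalue we obtain a bound that is asymptotically sharp for large even $q$.

## 1. Introduction

The Hamming graph $H(n,q)$ has vertex set $X_1\times\dots\times X_n$ with all $|X_i|=q$. Two vertices are adjacent if they differ in exactly one coordinate. The eigenvalues are $\lambda_d=n(q-1)-qd$.

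An ordered partition $(C,\overline C)$ into nonempty cells is *equitable* if all vertices of $C$ have the same number $\beta$ of neighbours in $\overline C$, and all vertices of $\overline C$ have the same number $\gamma$ of neighbours in $C$. It has *eigenvalue* $\lambda_d$ if $\beta+\gamma=qd$.

We call a function *Boolean* if its values are $\pm1$, and identify the partition with the Boolean function equal to $1$ exactly on $C$. A coordinate is *essential* if the function depends on it. A function has *degree at most $d$* if it is a sum of functions that each depend on at most $d$ coordinates. Equitable 2-partitions with eigenvalue $\lambda_d$ are special Boolean functions of degree $d$.

Let $R_{d,q}$ be the maximum number of essential coordinates of a Boolean function of degree at most $d$ on $H(n,q)$, over all $n$. Put
$$N_d=\frac{q^d-1}{q-1},\qquad \rho=\frac{q^2}{2(q-1)}.$$

### 1.1 Best previous results

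* Meyerowitz [M] classified the partitions with eigenvalue $\lambda_1$.
* Mogilnykh and Valyuzhenich [MV] proved that a partition with eigenvalue $\lambda_2$ and at least four essential coordinates comes from one of two constructions, A and B. They left $H(3,q)$ unclassified.
* Mogilnykh, Taranenko and Vorob'ev [MTV] determined which parameters $(q,\gamma)$ occur in $H(3,q)$. They described the partitions themselves in special cases, notably when a cell is a disjoint union of maximal cliques. Their general classification is only up to parameters.
* For $q\ge3$, Valyuzhenich [V2] proved
$$N_d\le R_{d,q}\le \frac{2q(q^2+4q+1)}{(q-1)^4}\,q^d .$$
These bounds differ by a factor greater than 2. For $q=3,\dots,7$ he improved the coefficient of $q^d$ to $2.854,\ 1.749,\ 1.263,\ 0.994,\ 0.814$.
* For $q\ge3$ and $d\le(n+1)/2$, Valyuzhenich [V1] proved that an equitable 2-partition with eigenvalue $\lambda_d$ has at most $\frac d2\rho^d$ essential coordinates.

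### 1.2 New results in degree two

Let $X,Y,Z$ be disjoint nonempty finite sets, called *parts*, and let $V=X\cup Y\cup Z$. An **arrangement** consists of:

* an ordered partition $(B_1,\dots,B_m)$ of $V$ into nonempty *blocks*, none of which meets all three parts;
* an arbitrary orientation of every pair of elements that lie in the same block and in different parts.

All other pairs from different parts are oriented from the earlier block to the later one. If $a\to b$, put $\sigma(a,b)=1$ and $\sigma(b,a)=-1$. The *function of the arrangement* is
$$F(x,y,z)=\sigma(x,y)+\sigma(y,z)+\sigma(z,x).\tag{1}$$
If the blocks are placed around a circle, $F$ is the cyclic orientation of $(x,y,z)$, with ties broken inside the blocks.

A block is *pure* if it lies in one part. An arrangement is **canonical** if every non-pure block is strongly connected, and no two cyclically consecutive blocks are subsets of the same part.

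**Theorem 1.** Let the sets below be finite and nonempty, of arbitrary sizes.

1. The Boolean functions of degree at most 2 on $X\times Y\times Z$ are exactly the functions of arrangements. Each comes from exactly one canonical arrangement, up to cyclic rotation of the blocks.
2. Let $n\ge4$, and let $F$ be a Boolean function on $X_1\times\dots\times X_n$ with all coordinates essential. Then $F$ has degree at most 2 if and only if, after renumbering the coordinates, one of the following holds.

   (a) $F(x)=g_{x_1}(x_{j(x_1)})$ for a map $j:X_1\to\{2,\dots,n\}$ and Boolean functions $g_a$ on $X_{j(a)}$.

   (b) $n=4$ and $F(x)=\Phi(s_1(x_1),\dots,s_4(x_4))$, where the $s_i:X_i\to\{\pm1\}$ are nonconstant and
   $$\Phi(t)=\tfrac12(t_1t_2+t_2t_3+t_3t_4-t_4t_1).$$

Now let $|X|=|Y|=|Z|=q$. We define labelled *steps* in $\mathbb Z^3$.

* An **$X$-step** is a move $(0,v,w)\to(0,v+r,w-r)$ with $r\ge1$. Its label is an $r$-subset of $X$.
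* An **$XY$-step** is a move $(u,v,w)\to(u',v',w')=(u-s,\,v+r,\,w+s-r)$ with
$$u>0>u',\qquad v<0<v',\qquad uv=u'v'.$$
Its label consists of an $r$-subset of $X$, an $s$-subset of $Y$, and an $r\times s$ zero-one matrix indexed by these subsets, with row sums $u$ and column sums $v'$.

The $Y$-, $Z$-, $YZ$- and $ZX$-steps are obtained by shifting $(X,Y,Z)$ and $(u,v,w)$ cyclically together.

A **labelled closed walk** is a cyclic sequence of steps, each starting where the previous one ends, whose subsets partition $V$. Two consecutive steps may not both be $X$-steps, both $Y$-steps, or both $Z$-steps. Such a walk defines an arrangement up to rotation, with one block for each step. In an $XY$-block we put $y\to x$ exactly when the $(x,y)$ entry is 1, and cyclically for the other types.

**Theorem 2.** Let $0<\gamma<2q$. Formula (1) gives a bijection from the labelled closed walks in the plane $u+v+w=q-\gamma$ onto the equitable 2-partitions of $H(3,q)$ with eigenvalue $\lambda_2$ and parameter $\gamma$.

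For $n\ge4$, the partitions with eigenvalue $\lambda_2$ and all coordinates essential are those of the following two forms:

* form (a), where $j$ is onto and all rows and columns of all the matrices $(g_a(b))_{a\in j^{-1}(i),\,b\in X_i}$ have mean $\gamma/q-1$;
* form (b), where every $s_i$ has mean zero.

The statement for $n\ge4$ recovers Constructions A and B of [MV]. The bijection for $n=3$ is new, and it removes the unclassified case from the main theorem of [MV]. Smaller $n$ is covered by adding inessential coordinates.

The labels impose no further existence condition. The equation $uv=u'v'$ says that $ru=sv'$, so a suitable matrix is obtained by filling successive rows with successive cyclic intervals of $u$ ones. Moreover, each symbol of $X$, $Y$, $Z$ contributes $(0,1,-1)$, $(-1,0,1)$, $(1,-1,0)$ respectively to the displacement. So every closed walk uses equally many symbols from the three parts.

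For example, going $q$ times around $(0,0,1)\to(0,1,0)\to(1,0,0)\to(0,0,1)$ gives
$$C=\{(x,y,z)\in\mathbb Z_q^3:\ (y-x)\bmod q<(z-x)\bmod q\},\qquad\gamma=q-1.$$

### 1.3 New results in every degree

A *complete read-once tree of depth $d$* is a complete $q$-ary decision tree of depth $d$ in which the $N_d$ internal nodes query distinct coordinates, and every internal node on the last level computes a nonconstant Boolean function of its coordinate.

**Theorem 3.** For every $q\ge9$ and every $d\ge1$,
$$R_{d,q}=\frac{q^d-1}{q-1}.$$
The extremal functions are exactly those computed by complete read-once trees of depth $d$. In addition, for every $q\ge3$,
$$R_{d,q}\le\Big(\frac q{(q-2)^2}-\frac2{q^2}\Big)q^d .$$

For $q=3,\dots,8$ the last coefficient is at most $2.778,\ 0.875,\ 0.476,\ 0.320,\ 0.240,\ 0.191$, which improves [V2] in each case. We do not determine $R_{d,q}$ for these $q$ and $d\ge3$. For $q=2$ the exact formula is false [CHS].

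**Theorem 4.** For $q\ge3$, an equitable 2-partition of $H(n,q)$ with eigenvalue $\lambda_d$ has at most
$$\Big(\frac q{q-2}\Big)^4\rho^{\,d-1}$$
essential coordinates. For even $q\to\infty$ and $d=o(q)$, the maximum number is $(1+o(1))(q/2)^{d-1}$.

This improves the bound of [V1] by a factor of order $dq$.

## 2. Preliminaries

We write $\mu$ for the uniform probability measure. A *slice* of a function is obtained by fixing one coordinate. A *subcube of codimension $k$* is a set obtained by fixing $k$ coordinates.

Every real function on a product of finite sets has a unique decomposition $f=\sum_T f_T$, where $f_T$ depends only on the coordinates in $T$ and has mean zero in each of them. On $H(n,q)$, the $\lambda_d$-eigenspace $E_d$ consists of the functions with $f_T=0$ whenever $|T|\ne d$.

It is standard that a nonconstant Boolean $F$ is an equitable partition with eigenvalue $\lambda_d$ if and only if $F\in E_0\oplus E_d$ (see [MV, §2]). For $d=2$ this says that **$F$ has degree at most 2 and all its slices have the same mean**. That mean is $\gamma/q-1$, because $\mu(C)=\gamma/(\beta+\gamma)$.

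As in [MV], we use the differences $D_i^{ab}f=f|_{x_i=a}-f|_{x_i=b}$. An *$S$-difference* of $f$ is obtained by applying one such operator for each $i\in S$. Call $S$ a **face** of $f$ if some $S$-difference is not identically zero. Equivalently, $S\subseteq T$ for some $T$ with $f_T\ne0$. The following facts are immediate.

* Subsets of faces are faces, and faces of a restriction of $f$ are faces of $f$.
* The degree is the largest size of a face. The faces of size 1 are the essential coordinates.
* If $f$ has degree at most $d$, its $S$-differences have degree at most $d-|S|$. If $f\in E_0\oplus E_d$ and $1\le|S|\le d$, they lie in $E_{d-|S|}$.

We also use the following observation.

$(*)$ *A Boolean function is not a sum of two nonconstant functions of disjoint sets of coordinates*, since such a sum takes at least three values. In particular, a Boolean function of degree at most 1 has at most one essential coordinate.

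Put $\kappa=2(q-1)/q$. For $q\ge2$ we have $1\le\kappa<2$ and $\kappa\le q/2$.

**Lemma 5.** Let $g\not\equiv0$ have degree at most $k$ on $H(n,q)$. Then $\mu(g\ne0)\ge q^{-k}$. If $g$ is not a multiple of the indicator of a subcube, then $\mu(g\neq0)\ge\kappa q^{-k}$.

*Proof.* We use induction on $n$. Both claims are clear for constant $g$. Otherwise, consider the $q$ slices along an essential coordinate.

Suppose some slice is zero. Then every slice is a difference, and so has degree at most $k-1$. If exactly one slice is nonzero, both claims follow by induction. If at least two are nonzero, then $\mu(g\ne0)\ge2q^{-k}$.

Suppose no slice is zero. Choose two unequal slices. Their difference has degree at most $k-1$, so the measures of their supports sum to at least $q^{1-k}$. Each other slice has support of measure at least $q^{-k}$. Hence $\mu(g\ne0)\ge\frac1q(q+q-2)q^{-k}=\kappa q^{-k}$. ∎

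The first part of the next lemma is the argument of Nisan and Szegedy [NS].

**Lemma 6.**

1. If a Boolean function of degree at most $j$ on $\{\pm1\}^m$ depends on all coordinates, then $m\le j2^{j-1}$. If $j=2$ and $m=4$, it equals $\Phi$ up to permuting and negating the variables.
2. A Boolean function of degree at most $j$ on any product has at most $2^{j-1}$ pairwise disjoint faces of size $j$.

*Proof.* (1) Write $F=\sum_S c_S\prod_{i\in S}t_i$, so that $\sum c_S^2=1$. By Parseval's identity and Lemma 5,
$$I_i:=\sum_{S\ni i}c_S^2=\mu(D_i^{1,-1}F\ne0)\ge2^{1-j}.$$
Also $\sum_iI_i=\sum_S|S|c_S^2\le j$. This proves the bound.

For $j=2$ and $m=4$ equality holds throughout, so $F$ is homogeneous quadratic and every $I_i$ equals $1/2$. Each quadratic coefficient is a quarter of a signed sum of four values of $F$, and so lies in $\frac12\mathbb Z$. Thus the nonzero coefficients are $\pm\frac12$ and form a 4-cycle. Their product is negative, since otherwise negating variables would make them all positive and $F$ would take the value 2. Permuting and negating variables now gives $\Phi$.

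(2) For each face choose a nonzero difference; it is a constant. Restrict each coordinate of these faces to the two symbols used in the difference, and fix all other coordinates. Every remaining coordinate is essential, so (1) applies. ∎

## 3. Three coordinates: proof of Theorem 1(1)

The guiding idea is the classical description of cyclic orders as $\pm1$-valued 2-cocycles. The tool is the standard construction of potentials from shortest paths.

In an arrangement, a directed triangle would lie inside one block and meet all three parts, which is impossible. So (1) defines a Boolean function, and it has degree at most 2.

Moving $B_1$ to the end replaces $\sigma(a,b)$ by $\sigma(a,b)+2(\mathbf 1_{B_1}(b)-\mathbf 1_{B_1}(a))$. Hence rotation does not change $F$.

Conversely, let $F$ be Boolean of degree at most 2.

**Step 1: $F$ comes from an orientation.** The function $(F+3)/2$ takes values in $\{1,2\}$, and its third differences vanish. Taking third differences with a fixed base point gives
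$$\tfrac12(F(x,y,z)+3)=\omega(x,y)+\omega(y,z)+\omega(z,x)$$
with integer-valued $\omega$. Extend $\omega$ to all ordered pairs from different parts by $\omega(b,a)=1-\omega(a,b)$. Every triangle, traversed in either direction, then has weight 1 or 2. Hence, for $a,b,c$ in three different parts,
$$\omega(a,b)+\omega(b,c)\ge\omega(a,c).\tag{2}$$

We claim that no closed walk has negative weight. Suppose otherwise, and take one with the fewest steps. By (2), no three consecutive vertices lie in three different parts, so the walk alternates between two parts. Pick $c$ in the third part. Every step $(a,b)$ satisfies $\omega(a,b)\ge\omega(c,b)-\omega(c,a)$ by (2). Summing around the walk gives a nonnegative weight, a contradiction.

Therefore the minimum weight $p(a)$ of a walk ending at $a$ is a well-defined integer. The integers $\omega'(a,b)=\omega(a,b)+p(a)-p(b)$ are nonnegative and satisfy $\omega'(a,b)+\omega'(b,a)=1$. Thus $\sigma=2\omega'-1$ is an orientation of the complete tripartite graph on $V$, and (1) holds. It has no directed triangle, because $F\ne\pm3$.

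**Step 2: the orientation comes from an arrangement.** We show that no strong component meets all three parts. Otherwise, take a shortest directed closed walk meeting all three parts. It contains consecutive vertices $a\to b\to c$ in three different parts, and then $a\to c$.

Deleting this occurrence of $b$ gives a shorter directed closed walk, which must miss the part of $b$. So there is a directed walk from $c$ to $a$ that avoids the part of $b$. If $e\to e'$ is a step of this walk and $b\to e$, then $b\to e'$, since there is no directed triangle. Starting from $b\to c$, we obtain $b\to a$, a contradiction.

The strong components, listed in a topological order, therefore form an arrangement with function $F$. Merge cyclically consecutive pure blocks from the same part, rotating first when necessary. The result is canonical.

**Step 3: uniqueness.** Let $\sigma$ and $\sigma'$ come from canonical arrangements with the same function. Then $\delta=(\sigma'-\sigma)/2$ is integer-valued and antisymmetric, and it sums to zero around every triangle.

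Fix $z_0\in Z$ and put $h(a)=\delta(z_0,a)$ for $a\in X\cup Y$. Then $\delta(x,y)=h(y)-h(x)$. For each $z$, the triangle relation gives $h(x)-\delta(z,x)=h(y)-\delta(z,y)$ for all $x,y$. Call this common value $h(z)$. Now
$$\sigma'(a,b)=\sigma(a,b)+2(h(b)-h(a))\tag{3}$$
for all $a,b$ in different parts.

Define a digraph $\Gamma_\sigma$ on $V\times\mathbb Z$ by putting $(a,k)\to(b,l)$ when $a,b$ lie in different parts and $\sigma(a,b)+2(l-k)>0$. This is the orientation given by the two-sided infinite repetition of $B_1,\dots,B_m$.

The infinite sequence of blocks can be recovered from $\Gamma_\sigma$ and its projection to $V$, as follows.

* The non-pure blocks are the strong components with more than one vertex.
* Two of the remaining vertices share a block exactly when they lie over the same part and have the same out-neighbours. Indeed, two different pure blocks from one part are separated by a vertex from another part.
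* One block precedes another exactly when some directed path leads from the first to the second.

By (3), the map $(a,k)\mapsto(a,k+h(a))$ is an isomorphism $\Gamma_{\sigma'}\to\Gamma_\sigma$ that preserves the projection. So the two periodic sequences of oriented blocks agree up to a shift. The two arrangements therefore differ by a rotation. ∎

## 4. Four or more coordinates: proof of Theorem 1(2)

Functions of the forms (a) and (b) have degree at most 2. They are Boolean; for (b), write $\Phi=t_2\frac{t_1+t_3}2+t_4\frac{t_3-t_1}2$.

Conversely, let $F$ have degree at most 2, and let $G$ be the graph on $\{1,\dots,n\}$ whose edges are the faces of size 2. By $(*)$, $G$ is connected.

If $G$ has no two disjoint edges, then it is a star, since $n\ge4$. Let its centre be 1. Every slice $x_1=a$ has degree at most 1, so it depends on at most one coordinate. This gives (a).

Now suppose that $\{1,2\}$ and $\{3,4\}$ are edges. Write $\xi$ for an assignment to the coordinates after the fourth. Choose two-element sets $Q_i\subseteq X_i$ giving a nonzero $\{1,2\}$-difference and a nonzero $\{3,4\}$-difference, and let $Q=Q_1\times\dots\times Q_4$.

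All second differences of $F$ are constants. So for every $\xi$ the restriction of $F(\cdot,\xi)$ to $Q$ depends on all four coordinates, and its quadratic coefficients do not depend on $\xi$. By Lemma 6(1), after renumbering there are bijections $t_i:Q_i\to\{\pm1\}$ with
$$F(x,\xi)=\Phi(t_1(x_1),\dots,t_4(x_4))\qquad\text{for all }x\in Q\text{ and all }\xi.$$
Call any product of four two-element sets, equipped with signs for which this identity holds, a *good box*.

**Claim.** If $P$ is a good box and $c\in X_i\setminus P_i$, then $c$ can replace one element of $P_i$, taking over its sign, so that the box stays good.

To prove this, let $P_i=\{a,b\}$, and let $k$ be a neighbour of $i$ on the 4-cycle of $\Phi$. Since $D_i^{ab}=D_i^{ac}+D_i^{cb}$, we may assume that the $\{i,k\}$-difference on $\{b,c\}\times P_k$ is nonzero. The other two coordinates also form an edge of the cycle.

So $F(\cdot,\xi)$ depends on all four coordinates of the box in which $P_i$ is replaced by $\{b,c\}$. By Lemma 6(1), it takes equal values at antipodal points of that box. Writing $t$ for the signs of the other three coordinates, we get
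$$F(c,t,\xi)=F(b,-t,\xi)=F(a,t,\xi).$$
This proves the claim.

Extend $t_i$ to $s_i:X_i\to\{\pm1\}$ by giving each $c\notin Q_i$ the sign with which it can be inserted into $Q$.

Let $i\ne k$, $c\in X_i\setminus Q_i$ and $c'\in X_k\setminus Q_k$. Insert $c$ into $Q$. Then insert $c'$ into the resulting box, say with sign $\varepsilon$. Consider the points where $x_i$ is the retained element of $Q_i$, where $x_k=c'$, and where the other two coordinates lie in $Q$. At these points $F$ is given by $\Phi$ both with $t_k=\varepsilon$ and with $t_k=s_k(c')$. Since $\Phi$ still depends on $t_k$ after $t_i$ is fixed, we have $\varepsilon=s_k(c')$.

Thus, for each $\xi$, the function $F(\cdot,\xi)-\Phi(s_1,\dots,s_4)$ vanishes within Hamming distance 2 of a point $o\in Q$. Its third differences are zero, so it vanishes everywhere, by induction on the distance from $o$. Hence $F$ does not depend on $\xi$, so $n=4$ and (b) holds. ∎

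## 5. Proof of Theorem 2

By Theorem 1, it remains to decide when all slices have the same mean.

**The case $n=3$.** Take a canonical arrangement. Let $d_X(a),d_Y(a),d_Z(a)$ count the in-neighbours of $a$ in the three parts, and put
$$e(x)=d_Y(x)-d_Z(x),\qquad e(y)=d_Z(y)-d_X(y),\qquad e(z)=d_X(z)-d_Y(z).$$
For fixed $x$,
$$\mathbb E_y\,\sigma(x,y)+\mathbb E_z\,\sigma(z,x)=-2e(x)/q,\tag{4}$$
and cyclically for $y$ and $z$. So all slices of $F$ have the same mean if and only if $e$ takes constant values $\alpha_X,\alpha_Y,\alpha_Z$ on the three parts. In that case, averaging and adding the three versions of (4) gives
$$\alpha_X+\alpha_Y+\alpha_Z=-q\,\mathbb EF.$$
Thus $\mathbb EF=\gamma/q-1$ exactly when $\alpha_X+\alpha_Y+\alpha_Z=q-\gamma$. Such an $F$ is nonconstant, since $0<\gamma<2q$.

Fix integers $\alpha_X,\alpha_Y,\alpha_Z$ with this sum. To an initial segment of blocks containing $n_X,n_Y,n_Z$ symbols of the three parts, assign the point
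$$(u,v,w)=(\alpha_X+n_Z-n_Y,\ \alpha_Y+n_X-n_Z,\ \alpha_Z+n_Y-n_X).$$
These points form a closed sequence in the plane $u+v+w=q-\gamma$. We determine when $e$ has the prescribed values on the next block $B$. By cyclic symmetry there are two cases.

*Case 1: $B\subseteq X$.* Here $e(x)=n_Y-n_Z$ on $B$, so the condition is $u=0$. This is exactly an $X$-step.

*Case 2: $B$ has $r\ge1$ elements in $X$ and $s\ge1$ elements in $Y$.* Let $M$ be the zero-one matrix recording the arcs $y\to x$ in $B$. Then
$$e(x)=n_Y+\sum_yM_{xy}-n_Z,\qquad e(y)=n_Z-n_X-\Big(r-\sum_xM_{xy}\Big).$$
So the condition is that $M$ has row sums $u$ and column sums $v'=v+r$. This implies $ru=sv'$. Strong connectivity gives $0<u<s$ and $0<v'<r$. These are exactly the conditions defining an $XY$-step.

Conversely, the block of any $XY$-step is strongly connected. To see this, give weight $s-u$ to each arc $y\to x$ and weight $u$ to each arc $x\to y$. At $x$, both the in-weight and the out-weight equal $u(s-u)$. At $y$ they are $(r-v')u$ and $v'(s-u)$, which are equal. A weakly connected digraph carrying a positive circulation is strongly connected.

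So the canonical arrangements of partitions with parameter $\gamma$ correspond exactly to the labelled closed walks in this plane with a chosen first step. The arrangement determines the walk, because it determines the starting point $(\alpha_X,\alpha_Y,\alpha_Z)$. Changing the first step rotates the arrangement. The uniqueness in Theorem 1(1) now gives the bijection.

**The case $n\ge4$.** In form (a), $j$ is onto because all coordinates are essential. The slice $x_1=a$ has the mean of the row $g_a$. Suppose all rows have mean $m=\gamma/q-1$. Then the slice $x_i=b$ has mean $m$ exactly when column $b$ of the $i$-th matrix has mean $m$. Conversely, under these conditions all rows and columns are nonconstant, so all coordinates are essential.

In form (b), put $m_i=\mathbb Es_i$. The slice means agree exactly when
$$m_2-m_4=m_1+m_3=m_2+m_4=m_3-m_1=0,$$
that is, when every $m_i$ is zero. ∎

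## 6. Arbitrary degree

### 6.1 Packing faces

Maximal families of disjoint top-degree monomials were introduced by Nisan and Smolensky and are used in [CHS, V2]. We use a non-adaptive variant, which can be confined to a chosen set of coordinates.

Let $q\ge3$, and let $F$ be Boolean of degree at most $d$ on $H(n,q)$. Let $\Omega_i$ be the set of vertices $x$ such that $F$ is nonconstant on the line through $x$ in direction $i$. It is the union of the supports of the differences $D_i^{ab}F$, viewed as functions on $H(n,q)$. Put
$$\eta=\frac2q+\sum_{j\ge3}j\Big(\frac2q\Big)^{j-1}=\frac{q^2}{(q-2)^2}-1-\frac2q .$$

**Lemma 7.** Let $1\le c\le q/2$, and let $U$ be a set of coordinates with $\mu(\Omega_i)\ge c\,q^{1-d}$ for all $i\in U$. Let $\pi$ be the probability that $F$ remains nonconstant when the coordinates outside $U$ are fixed uniformly at random. Then
$$|U|\le(1/c+\eta)\,\pi\,q^{d-1}.$$

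*Proof.* Put $U_d=U$. For $j=d,d-1,\dots,1$, choose a maximal family $\mathcal M_j$ of pairwise disjoint faces of size $j$ inside $U_j$, and let $U_{j-1}=U_j\setminus\bigcup\mathcal M_j$. Then $U_j$ contains no face of size greater than $j$. Every coordinate in $U$ is essential, so
$$|U|=\sum_j j\,|\mathcal M_j|.$$

Choose a uniformly random vertex $x$. Let $F_j$ be the restriction of $F$ obtained by fixing the coordinates outside $U_j$ as in $x$. Then $F_j$ has degree at most $j$. It is a restriction of $F_d$, which is nonconstant with probability $\pi$.

Each $S\in\mathcal M_j$ has a nonzero $S$-difference of degree at most $d-j$. By Lemma 5, $S$ is a face of $F_j$ with probability at least $q^{j-d}$. By Lemma 6(2), at most $2^{j-1}$ members of $\mathcal M_j$ are faces of $F_j$ at once. Taking expectations gives
$$|\mathcal M_j|\le2^{j-1}q^{d-j}\pi.\tag{5}$$

We improve this for $j\le2$. Let $\tau$ be the probability that two members of $\mathcal M_2$ are faces of $F_2$. (If $d=1$, put $\mathcal M_2=\varnothing$ and $\tau=0$.) The same count gives
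$$|\mathcal M_2|\le q^{d-2}(\pi+\tau).$$

When this event occurs, Theorem 1 shows that $F_2$ has form (b), since form (a) has no two disjoint faces of size 2. So $F_2$ depends only on the four coordinates of those two faces, and $F_1$ is constant. Hence $F_1$ is nonconstant with probability at most $\pi-\tau$.

The function $F_1$ has at most one essential coordinate, and each $i\in U_1$ is essential for $F_1$ with probability at least $\mu(\Omega_i)$. Therefore
$$|\mathcal M_1|\le q^{d-1}(\pi-\tau)/c.$$
Since $1/c\ge2/q$, we obtain $|\mathcal M_1|+2|\mathcal M_2|\le(1/c+2/q)\pi q^{d-1}$. Using (5) for $j\ge3$ completes the proof. ∎

### 6.2 Disjoint subcubes

A *read-once partition* is obtained from the one-part partition of $H(n,q)$ by repeatedly splitting a part into its $q$ slices along a coordinate not used before. For partitions into subcubes of equal dimension, the next lemma is essentially due to Tarannikov [T]. We need it for families that may not cover the space.

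**Lemma 8.** Let $\mathcal P$ be a nonempty family of pairwise disjoint subcubes of codimension at most $k$. Put $e(P)=k-\operatorname{codim}P$. Let $m$ be the number of coordinates fixed by at least one member of $\mathcal P$. Then
$$m+\sum_{P\in\mathcal P}N_{e(P)}\le N_k.$$
If equality holds and $\mathcal P$ is a partition, then it is a read-once partition.

*Proof.* We use induction on $m$. If $m=0$, the only member is the whole space, and both claims hold.

Let $m>0$. For each of the $m$ coordinates, consider the set of members that fix it. Let $\mathcal K$ be minimal under inclusion among these sets. Let $J$ be the set of coordinates fixed by exactly the members of $\mathcal K$, and put $t=|J|\ge1$. Each of the other $m-t$ coordinates is fixed by a member outside $\mathcal K$.

Divide $\mathcal K$ into at most $q^t$ nonempty classes according to the values on $J$. Choose a class $\mathcal K'$ maximizing $\sum_{P\in\mathcal K'}N_{e(P)}$, and restrict the space to its values on $J$. The members of $\mathcal K\setminus\mathcal K'$ disappear, those of $\mathcal K'$ lose $t$ in codimension, and all others keep their codimension. The new family is disjoint and fixes exactly $m-t$ coordinates. Since $N_{e+t}=q^tN_e+N_t$,
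$$\sum_{P\in\mathcal K'}N_{e(P)+t}=q^t\sum_{P\in\mathcal K'}N_{e(P)}+|\mathcal K'|N_t\ \ge\ \sum_{P\in\mathcal K}N_{e(P)}+t.\tag{6}$$
So the left side of the asserted inequality does not decrease on passing to the new family. The inequality follows by induction.

Now suppose that $\mathcal P$ is a partition and equality holds. Then equality holds for the new family, and it holds in (6) for every maximizing class. This forces $t=1$, every class to be maximizing, and every class to have one member.

The union of $\mathcal K$ is invariant under changing the coordinate in $J$, because its complement is invariant. So $\mathcal K$ consists of the $q$ slices of a single subcube along that coordinate. Merging them gives the new partition with one unused coordinate added, and this is read-once by induction. Hence $\mathcal P$ is read-once. ∎

### 6.3 Proof of Theorem 3

A complete read-once tree of depth $d$ computes a function of degree at most $d$ with $N_d$ essential coordinates. This is the known lower bound.

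For the upper bounds, let $F$ be Boolean of degree at most $d$, with all $n$ coordinates essential. By Lemma 5, $\mu(\Omega_i)\ge q^{1-d}$ for every $i$. Lemma 7 with $c=1$ gives $n\le(1+\eta)q^{d-1}$, which is the stated bound for $q\ge3$.

Now let $q\ge9$. Call a coordinate $i$ a *leaf* if $\mu(\Omega_i)<\kappa q^{1-d}$.

**Structure of a leaf.** Let $i$ be a leaf. By Lemma 5, every nonzero $D_i^{ab}F$ is a multiple of the indicator of a subcube. That subcube has measure in $[q^{1-d},\kappa q^{1-d})$, so its codimension is $d-1$. Two different subcubes of this codimension cover measure at least $(2-1/q)q^{1-d}$, which exceeds $\kappa q^{1-d}$.

So $\Omega_i$ is a single subcube of codimension $d-1$, and every $D_i^{ab}F$ is a multiple of its indicator. This has two consequences.

* A pair $\{i,l\}$ is a face if and only if $\Omega_i$ fixes the coordinate $l$.
* On $\Omega_i$, the function $F$ is a nonconstant function of $x_i$ plus a function of the other coordinates. By $(*)$, it depends there on $x_i$ alone.

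**Three classes of coordinates.** Let $L$ be a maximal set of leaves no two of which form a face. Let $W$ be the set of coordinates fixed by some $\Omega_i$ with $i\in L$. Then $W\cap L=\varnothing$. Let $U$ consist of all remaining coordinates. By the maximality of $L$, the set $U$ contains no leaf.

The subcubes $\Omega_i$ with $i\in L$ are pairwise disjoint. Indeed, let $x\in\Omega_i$ and $l\in L\setminus\{i\}$. The line through $x$ in direction $l$ stays in $\Omega_i$, so $F$ is constant on it, and $x\notin\Omega_l$. It follows that $|L|\le q^{d-1}$. Lemma 8 gives $|W|\le N_{d-1}$; this is trivial if $L$ is empty.

In the same way, if $x\in\Omega_i$ with $i\in L$, then changing the coordinates in $U$ does not change $F(x)$. So Lemma 7 applies to $U$ with $c=\kappa$ and $\pi\le1-|L|q^{1-d}$. It gives
$$|U|\le\theta\,(q^{d-1}-|L|),\qquad\text{where }\ \theta=\frac q{2(q-1)}+\eta .$$
Both terms of $\theta$ decrease as $q$ grows. At $q=9$,
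$$\theta=\frac9{16}+\frac{32}{49}-\frac29=\frac{7009}{7056}<1.$$
Therefore
$$n=|W|+|L|+|U|\le N_{d-1}+q^{d-1}-(1-\theta)(q^{d-1}-|L|)\le N_d .$$

**Equality.** If $n=N_d$, then $|L|=q^{d-1}$ and $|W|=N_{d-1}$. The subcubes $\Omega_i$ with $i\in L$ then partition the space, and by Lemma 8 this partition is read-once. All its parts have codimension $d-1$. On each part $\Omega_i$, the function $F$ is a nonconstant function of its own coordinate $i\notin W$. So $F$ is computed by a complete read-once tree of depth $d$. ∎

### 6.4 Proof of Theorem 4

We use the following theorem of Valyuzhenich and Vorob'ev [VV]: *if $q\ge3$ and $2k\le n$, then a nonzero function in $E_k$ on $H(n,q)$ is nonzero at no fewer than $2^k(q-1)^kq^{n-2k}$ vertices.* In other words, its support has measure at least $\rho^{-k}$. Adding inessential coordinates shows that this holds without the condition $2k\le n$.

Let $F\in E_0\oplus E_d$ be Boolean. Carry out the construction in the proof of Lemma 7, with $U$ the set of all essential coordinates. For $|S|=j\ge1$, the $S$-differences of $F$ lie in $E_{d-j}$. So the argument for (5) now gives $|\mathcal M_j|\le2^{j-1}\rho^{d-j}$. Since $1-2/\rho=(q-2)^2/q^2$,
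$$|U|\le\rho^{d-1}\sum_{j\ge1}j\Big(\frac2\rho\Big)^{j-1}=\Big(\frac q{q-2}\Big)^4\rho^{d-1}.$$

For the lower bound, let $q$ be even and use the alphabet $\{1,\dots,q\}$. We iterate a special case of Construction A of [MV]. Put $G_0=1$ and
$$G_d(x,y^1,\dots,y^{q/2})=\sum_{k=1}^{q/2}\big(\mathbf 1[x=2k-1]-\mathbf 1[x=2k]\big)\,G_{d-1}(y^k),$$
where $x$ is one coordinate and the $y^k$ are disjoint groups of further coordinates.

By induction, $G_d$ is Boolean, lies in $E_d$, and has $\sum_{i=0}^{d-1}(q/2)^i\ge(q/2)^{d-1}$ essential coordinates. The ratio of the upper bound to $(q/2)^{d-1}$ is
$$\Big(\frac q{q-2}\Big)^4\Big(\frac q{q-1}\Big)^{d-1},$$
which tends to 1 when $q\to\infty$ and $d=o(q)$. ∎
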